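# On the true size of the influence of boundaries on an interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of a Bose gas usually replace the walls by cyclic boundary conditions. It has been claimed that real walls change the bulk energy and the dispersion law through a factor $2^{-f}$, where $f$ counts the noncyclic coordinates. We determine the size of the effect for the exact ground state, for walls of arbitrary shape, at any density $n$ and any coupling. For a bounded repulsive potential of finite range, a wall raises the energy by an amount between $c\,n\,\mathrm{Cap}$ and $C\,n\,\mathrm{Cap}$. Here $\mathrm{Cap}$ is the capacity of the wall, and the constants do not depend on the volume. Thus walls change the bulk energy if and only if their capacity per unit volume does not vanish, and the factor $2^{-f}$ is absent. We also bound the density pointwise from both sides. For generic potentials, the bulk pair correlations and the Feynman phonon energy are the same in all vessels.

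## I. Introduction

The microscopic theory of the weakly interacting Bose gas goes back to Bogolyubov [1]. Like most later work, it uses cyclic boundary conditions (BCs), on the understanding that walls disturb only a thin layer. Tomchenko [2] questioned this. For a box with $f$ noncyclic coordinates he obtained Bogolyubov's energy and dispersion law with $n$ replaced by $n/2^f$, and he attributed the change to topology. In a later one-dimensional calculation within the Bogolyubov approximation he recovered the cyclic formulas [3], in line with the exact solution for point bosons [4].

For regular vessels, the independence of the thermodynamic limit from the BCs is a classical subject [5,6]. Fisher and Lebowitz [7] bounded the difference by a surface term for classical particles. These works give sufficient conditions only. For a single particle, capacity is known to decide whether an obstacle is felt [8,9]. The closest work on local structure is by Lewin and Nam [10], who proved uniform pointwise bounds and bulk thermodynamic properties for the Gross–Pitaevskii equation at positive density. Recent many-body results at fixed density, such as the condensation theorem [11], concern the dilute gas on a torus.

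We know of no many-body result that gives the size of the effect for a general wall, or a necessary and sufficient condition for it to reach the bulk. Theorem 1 below gives both. Its lower bound rests on a pointwise lower bound for the density that is uniform in the number of atoms. Theorems 2 and 3 describe the microstructure. We assume neither condensation nor weak interaction.

## II. Ground state in the presence of walls

Put $\hbar=2m=1$. Let $N$ bosons move on a torus $\mathbb T$ with sides $L_1,\dots,L_d\ge4$ and volume $V$, and let $n=N/V$. A *wall* is a pair $(K,W)$. Here $K\ne\mathbb T$ is a compact set on which the wave function vanishes, and $W\ge0$ is a bounded potential. Either may be absent. With $\Omega=\mathbb T\setminus K$, the Hamiltonian is

$$H_N=\sum_j\big(-\Delta_j+W(x_j)\big)+\lambda\sum_{i<j}U_{ij},\qquad U_{ij}=U(x_i-x_j),\tag{1}$$

with form domain $H^1_0(\Omega^N)$. No regularity of $K$ is required. Every bounded vessel arises in this way from a large torus.

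The potential $U$ is bounded and even, and it vanishes for $|x|\ge1$. We write $\nu_0=\int U$. We always assume superstability [12]: for some $A,A'>0$ and all configurations,

$$\sum_{i\ne j}U_{ij}\ge A\sum_{i,j}\mathbf 1(|x_i-x_j|\le1)-A'N.\tag{2}$$

This passes from $\mathbb R^d$ to $\mathbb T$ by periodic repetition. We call $U$ *repulsive* if $U\ge0$ and $U$ exceeds a positive constant near the origin. Such a $U$ satisfies (2).

We take $0<\lambda\le1$. This is no restriction, since $U$ is arbitrary. The parameter serves to show that our estimates are uniform in the Bogolyubov limit $\lambda\to0$ at fixed $\lambda n$.

Let $E_N$ be the ground-state energy, and $E_N^{\rm per}$ its value without a wall. We use two standard facts [13]. First, $E_N$ is also the minimum over unsymmetrized functions. Second, $|\Psi|$ is a ground state whenever $\Psi$ is. For a normalized ground state put

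$$\psi_y=\sqrt N\,\Psi(y,\cdot),\qquad \rho(y)=\|\psi_y\|^2,\qquad \tau(y)=\|\nabla_y\psi_y\|^2 .$$

The number of atoms in a set $B$ is $\mathcal N_B$. Pointwise inequalities hold almost everywhere. The constants $c,C>0$ depend only on $d$, $U$ and the bounds named in the hypotheses.

The *capacity* of the wall is

$$\mathrm{Cap}=\min_{u\in H_0^1(\Omega)}\int_{\mathbb T}\big[|\nabla u|^2+Wu^2+(1-u)^2\big].\tag{3}$$

For $W=0$ this is the Bessel capacity of $K$. The minimizer satisfies $0\le u\le1$. Testing its equation with $u$ gives

$$\mathrm{Cap}=\int(1-u).\tag{4}$$

### Adding and removing atoms

For a real normalized $\chi\in H^1_0(\Omega)$, the trial function $\chi\otimes\Psi$ gives

$$E_{N+1}-E_N\le\int\big[|\nabla\chi|^2+W\chi^2+\lambda\chi^2\,(U*\rho)\big].\tag{5}$$

To remove atoms we use geometric localization [14]. For $0\le u\le1$ and $J\subset\{1,\dots,N\}$ put

$$\Psi_J=\Psi\prod_{j\in J}u(x_j)\prod_{j\notin J}\sqrt{1-u(x_j)^2}.$$

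Let $h_J$ be the energy form of the atoms in $J$, evaluated on $\Psi_J$, with the other coordinates treated as parameters and integrated out. Summation over $J$ gives $\sum_J\|\Psi_J\|^2=1$, $\sum_J|J|\,\|\Psi_J\|^2=\int u^2\rho$, and

$$\sum_Jh_J=\int\|\nabla_y(u\psi_y)\|^2dy+\int Wu^2\rho+\lambda\Big\langle\sum_{i<j}u(x_i)^2u(x_j)^2U_{ij}\Big\rangle.\tag{6}$$

In each application either $u$ is Lipschitz or $\Psi$ is $C^1$, so these forms are finite.

### Local bounds

Suppose that $E_N-E_{N-1}\le\mu_+$ with $\mu_+\ge0$. Let $\omega(x)=e^{-\varepsilon|x-z|}$ with $0<\varepsilon\le1$, and write $\omega_i=\omega(x_i)$.

Test the Schrödinger equation with $\omega_1\Psi$. At fixed $x_1$, the other atoms have energy at least $E_{N-1}$. Since $W\ge0$ and $|\nabla\omega|\le\omega$, we get

$$\tfrac12\int\omega\tau+\lambda\Big\langle\sum_{i\ne j}\omega_iU_{ij}\Big\rangle\le(\mu_++\tfrac12)\Big\langle\sum_i\omega_i\Big\rangle.\tag{7}$$

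Put $\omega_{ij}=\min(\omega_i,\omega_j)$ and $Y=\sum_{i,j}\omega_{ij}\mathbf 1(|x_i-x_j|\le1)$. Apply (2) to the atoms in $\{\omega>s\}$ and integrate over $s>0$. This gives

$$\sum_{i\neq j}\omega_{ij}U_{ij}\ge AY-A'\sum_i\omega_i .$$

Replacing $\omega_{ij}$ by $\omega_i$ on the left changes it by at most $(e^\varepsilon-1)\|U\|_\infty Y$. We fix $\varepsilon$ so that this is at most $AY/2$.

Divide $\mathbb T$ into cells $q$ with sides between $1/(2\sqrt d)$ and $1/\sqrt d$, and let $\omega_q=\inf_q\omega$. Then $Y\ge\sum_q\omega_q\mathcal N_q^2$ and $\sum_q\omega_q\le C$. By the Cauchy–Schwarz inequality, $\sum_i\omega_i\le CY^{1/2}$. Hence (7) yields

$$\int\omega\tau+\lambda A\langle Y\rangle\le C\langle Y\rangle^{1/2}.$$

As $z$ is arbitrary, every unit ball $B$ satisfies

$$\lambda\int_B\tau+\lambda^2\langle\mathcal N_B^2\rangle\le C.\tag{8}$$

This is a ground-state counterpart of the superstability estimates [12]. It holds for every wall.

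### The energy of one more atom

For the rest of this section $U$ is repulsive. We also assume

$$0<\alpha_1\le\lambda n\le\alpha_2,\qquad L_i\ge L_0,\tag{9}$$

where $L_0$ is large, depending only on $d,U,\alpha_1,\alpha_2$. Bounds similar to the next two appear for hard spheres in [11].

Suppose $\mathrm{Cap}\le V/2$, and let $u$ minimize (3). By (4), $\|u\|_2^2\ge(\int u)^2/V\ge V/4$. Formula (5) with $\chi=u/\|u\|_2$ gives

$$E_{M+1}-E_M\le2+4\lambda n\nu_0\qquad(0\le M<N).\tag{10}$$

For a lower bound, divide $\mathbb T$ into boxes with sides between $b$ and $2b$, where $b^d=4/\alpha_1$. Drop the wall and the interaction between boxes, and impose Neumann BCs on each box.

A box with $M>2/\lambda$ atoms has $\lambda(M-1)\ge1$. Its Hamiltonian obeys

$$\frac1{M-1}\sum_{i<j}\big[-\Delta_i-\Delta_j+\lambda(M-1)U_{ij}\big]\ge\frac M2\,\epsilon_0 .$$

Here $\epsilon_0>0$ is the infimum, over these box shapes, of the lowest Neumann eigenvalue of $-\Delta_1-\Delta_2+U_{12}$. The remaining boxes together hold at most $2V/(\lambda b^d)\le N/2$ atoms. Therefore $E_{N+1}\ge\epsilon_0(N+1)/4$.

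Now use the $(N+1)$-atom ground state as a trial function for its first $N$ atoms. All terms of (1) are nonnegative, so $E_N\le NE_{N+1}/(N+1)$. For every wall we conclude that

$$E_{N+1}-E_N\ge\mu_-:=\epsilon_0/4.\tag{11}$$

### Pointwise bounds on the density

Let $\mathrm{Cap}\le V/2$, so that (8) holds with $\mu_+=2+4\alpha_2\nu_0$. Take $\Psi\ge0$. For an open set $D$, let $p^D(x,y)$ be the kernel of $e^{\Delta-W}$ with zero BCs on $D$. It is dominated by the free heat kernel of the torus.

Apply the Feynman–Kac formula [15] to $\Psi=e^{E_N-H_N}\Psi$. Dropping the interaction of the first atom increases the kernel, so

$$\psi_x\le e^{E_N-H_{N-1}}\int p^\Omega(x,y)\psi_y\,dy .$$

Taking norms,

$$\sqrt{\rho(x)}\le e^{\mu_+}\Big\|\int p^\Omega(x,y)\psi_y\,dy\Big\|\le e^{\mu_+}\int p^\Omega(x,y)\sqrt{\rho(y)}\,dy.\tag{12}$$

By (8) and Gaussian decay, the right side is at most $C\lambda^{-1/2}$. Substituting this bound back into (12) gives

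$$\sqrt{\lambda\rho(x)}\le C\int p^\Omega(x,y)\,dy\le C.\tag{13}$$

We turn to the lower bound. Assume that $w=(1-\Delta)^{-1}W\le t_0$, with the inverse taken on $\mathbb T$. Assume also that $\Omega$ contains an open cube $D$ of side $4\ell$ with center $z$. The constants $t_0$ and $\ell$ are chosen in the first two steps.

*Step 1: there are atoms near $z$.* Choose $\ell_1$ and a real normalized $\chi\in C_c^\infty(B(z,\ell_1))$ with $\int|\nabla\chi|^2\le\mu_-/4$. Choose $t_0$ so small that

$$\int W\chi^2=\int w\,(1-\Delta)(\chi^2)\le t_0\|(1-\Delta)(\chi^2)\|_1\le\mu_-/4 .$$

Then (5) and (11) give $\lambda\int\chi^2(U*\rho)\ge\mu_-/2$. So there is a point $y_0\in B(z,\ell_1+1)$ at which (12) holds and

$$\sqrt{\lambda\rho(y_0)}\ge c_1:=(\mu_-/4\nu_0)^{1/2}.$$

*Step 2: a fixed smooth orbital is occupied.* Use the first inequality in (12) at $x=y_0$. By (13), for a large constant $\ell_2$ the region $|y-y_0|>\ell_2$ contributes at most $c_1\lambda^{-1/2}/2$.

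Put $\ell=\ell_1+\ell_2+2$. Fix $\zeta\in C_c^\infty(B(z,\ell))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(z,\ell-1)$. Define

$$\Theta=\int\zeta(y)\psi_y\,dy .$$

Since $\psi_y\ge0$ and $p^\Omega\le C$, the integral over $|y-y_0|\le\ell_2$ is pointwise at most $C\Theta$. Together with (13), this gives

$$c\le\lambda\|\Theta\|^2\le C.\tag{14}$$

*Step 3: $\Theta$ has bounded excess energy.* Let $D^+$ be the unit neighborhood of $D$, and put

$$R=H_{N-1}-E_N+\lambda\|U\|_\infty\mathcal N_{D^+}.$$

Test the Schrödinger equation with $\zeta(x_1)\Theta(x_2,\dots,x_N)\ge0$. The terms with $W(x_1)$ and $U_{1j}$ are nonnegative, so

$$\langle\Theta,(H_{N-1}-E_N)\Theta\rangle\le\int\Delta\zeta(y)\,\langle\Theta,\psi_y\rangle\,dy\le C/\lambda .$$

By the Cauchy–Schwarz inequality and (8),

$$\langle\Theta,\mathcal N_{D^+}\Theta\rangle\le\|\zeta\|_2^2\,\langle\mathcal N_{D^+}^2\rangle\le C/\lambda^2 .$$

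With (14) we obtain $\langle\Theta,R\Theta\rangle\le C\|\Theta\|^2$. Jensen's inequality for the spectral measure of $R$ then gives

$$\|e^{-R}\Theta\|\ge e^{-C}\|\Theta\|.$$

*Step 4: an atom can move from this orbital to $x$.* In the Feynman–Kac formula, keep only the paths on which the first atom stays in $D$. On such paths its interaction with the others is at most $\lambda\|U\|_\infty\mathcal N_{D^+}$. Hence

$$\psi_x\ge e^{-R}\int_Dp^D(x,y)\psi_y\,dy\ge\Big(\inf_{|y-z|\le\ell}p^D(x,y)\Big)e^{-R}\Theta .$$

Taking norms, we find

$$\sqrt{\lambda\rho(x)}\ge c\inf_{|y-z|\le\ell}p^D(x,y),\qquad x\in D.\tag{15}$$

### The cost of a wall

*Upper bound.* Let $\mathrm{Cap}\le V/2$. Apply (6) to the cyclic ground state, with $u$ the minimizer of (3). This state is unique, translation invariant and $C^1$, so $\rho\equiv n$ and

$$\int\|\nabla_y(u\psi_y)\|^2dy=\int u^2\tau+n\int|\nabla u|^2 .$$

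Since $u\le1$ and $U\ge0$, we get $\sum_Jh_J\le E_N^{\rm per}+n\,\mathrm{Cap}$.

In its $J$-variables, $\Psi_J$ satisfies the BCs on $K$. By (10),

$$h_J\ge E_{|J|}\|\Psi_J\|^2\ge\big[E_N-(2+4\lambda n\nu_0)(N-|J|)\big]\|\Psi_J\|^2 .$$

By (4),

$$\sum_J(N-|J|)\|\Psi_J\|^2=n\int(1-u^2)\le2n\,\mathrm{Cap}.$$

Summing over $J$ gives $E_N-E_N^{\rm per}\le(5+8\lambda n\nu_0)\,n\,\mathrm{Cap}$.

*Lower bound for $K=\emptyset$.* The minimizer of (3) solves $(1-\Delta)(1-u)=Wu$. For $0<t\le\min(t_0,1/2)$ put $W_t=tWu$. Then

$$0\le W_t\le W,\qquad(1-\Delta)^{-1}W_t=t(1-u)\le t,\qquad\int W_t=t\,\mathrm{Cap}.\tag{16}$$

The capacity of $W_t$ is at most $\int W_t\le V/2$. So (15) applies to the ground state $\Psi_t$ in the potential $W_t$, for every center $z$.

Let $p_0^D$ be the kernel $p^D$ without a potential, and let $p_s$ be the free heat kernel of the torus. Duhamel's formula gives, for the potential $W_t$,

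$$p^D(x,y)\ge p_0^D(x,y)-\int_0^1\!ds\int p_s(x,\xi)W_t(\xi)p_{1-s}(\xi,y)\,d\xi .$$

For $s\le1/2$ we have $p_{1-s}\le C$, and

$$\int_0^{1/2}e^{s\Delta}W_t\,ds\le e^{1/2}(1-\Delta)^{-1}W_t\le e^{1/2}t .$$

The range $s\ge1/2$ is symmetric. Thus $p^D\ge p_0^D-Ct$.

The kernel $p_0^D$ has a positive minimum on $\{|x-z|\le\ell,\ |y-z|\le\ell\}$. Fix $t$ so that $Ct$ is less than half of this minimum. The choice does not depend on $W$. By (15), the density $\rho_t$ of $\Psi_t$ is at least $cn$ everywhere. Using $\Psi_t$ as a trial function for the cyclic problem, we obtain

$$E_N(W)\ge E_N(W_t)\ge E_N^{\rm per}+\int W_t\rho_t\ge E_N^{\rm per}+c\,t\,n\,\mathrm{Cap}.\tag{17}$$

*Lower bound for general $K$.* Let $\Phi\in C_c^\infty(\Omega^N)$ be normalized. For small $\delta$, it vanishes whenever an atom lies in the $\delta$-neighborhood $K_\delta$ of $K$. So for every $h>0$, its energy is at least the ground-state energy for the wall $(\emptyset,W+h\mathbf 1_{K_\delta})$. Estimate (17) applies to that wall.

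As $h\to\infty$, the corresponding minimizers of (3) stay bounded in $H^1$. A weak limit vanishes on $K_\delta$ and therefore lies in $H_0^1(\Omega)$. By lower semicontinuity, the limit of these capacities is at least the capacity of $(K,W)$. Taking the infimum over $\Phi$ completes the proof of our main result.

**Theorem 1.** *Let $U$ be repulsive and $0<\alpha_1\le\alpha_2$. There are $L_0,c>0$, depending only on $d,U,\alpha_1,\alpha_2$, such that under (9) every wall satisfies*

$$\boxed{\,c\,n\,\mathrm{Cap}\le E_N-E_N^{\rm per}\le(5+8\lambda n\nu_0)\,n\,\mathrm{Cap}.\,}\tag{18}$$

*The upper bound assumes $\mathrm{Cap}\le V/2$; the lower bound does not. In particular, along any sequence of tori and walls satisfying (9) at fixed $\lambda$,*

$$(E_N-E_N^{\rm per})/N\to0\quad\Longleftrightarrow\quad\mathrm{Cap}/V\to0 .$$

### The box

Let $\Lambda_f$ be the box of [2]. It has sides $L_i$, zero BCs in the first $f\ge1$ directions, and cyclic BCs in the others. Put

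$$S=\sum_{i\le f}V/L_i,\qquad \delta_i(x)=\min(x_i,L_i-x_i),\qquad u_f=\prod_{i\le f}\min(1,\delta_i).$$

Let $K_f\subset\mathbb T$ be the union of the planes $x_i=0$, $i\le f$. The trial function $u_f$ shows that $\mathrm{Cap}(K_f)\le CS\le V/2$.

The Hamiltonian on $\mathbb T\setminus K_f$ exceeds that of $\Lambda_f$ only by the interaction across $K_f$. This is the interaction with the "images" of [2].

The box $\Lambda_f$ is also a vessel in the torus whose first $f$ sides are $L_i+2$. There too its wall has capacity at most $CS$. So (8), (13) and (15) hold for its ground state, with $\alpha_1/2$ in place of $\alpha_1$.

The image interaction involves only $O(S)$ pairs of unit cells. By (8), its mean in this state is at most $CS/\lambda\le CnS$. Hence

$$E_N(\Lambda_f)\le E_N(K_f)\le E_N(\Lambda_f)+CnS,$$

and (18) controls the middle term.

For the density, note that the kernels in (13) and (15) are now products of one-dimensional kernels. First, $\int p^{\Lambda_f}(x,y)\,dy\le Cu_f(x)$. Next, choose $D$ centered at $x$ in each direction, except that $D$ is flush with the nearest face when $i\le f$ and $\delta_i<2\ell$. The heat kernel of an interval vanishes linearly at its ends, so the infimum in (15) is at least $c\,u_f(x)$.

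In a general vessel we can center $D$ at any point far enough from $K$. We have proved the following.

**Theorem 2.** *Let $U$ be repulsive, and assume (9). In the box,*

$$|E_N(\Lambda_f)-E_N^{\rm per}|\le CnS,\qquad c\,n\,u_f(x)^2\le\rho(x)\le C\,n\,u_f(x)^2.\tag{19}$$

*For any $K$ with $W=0$ and $\mathrm{Cap}\le V/2$, every ground state has $\rho\le Cn$ everywhere, and $\rho\ge cn$ at distances at least $L_0$ from $K$.*

## III. Bulk correlations and the state with one phonon

We now take $\lambda=1$ and $W=0$. The potential need only satisfy (2), so attraction is allowed, and $K$ is arbitrary. Fix a chemical potential $\mu\in\mathbb R$ and put

$$G(\Omega)=\min_N(E_N-\mu N).$$

The minimum exists by (2). Let $\Psi$ be any ground state at a minimizing $N$. Then $E_N-E_{N-1}\le\mu$, so (8) holds. (It is trivial if $N=0$.)

Let $Q\subset\Omega$ be an open cube of side $r$, with $1\le r\le\min L_i-1$. Define

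$$\mathcal F_Q=\int_Q(\tau-\mu\rho)+\Big\langle\sum_{i<j:\ x_i,x_j\in Q}U_{ij}\Big\rangle,\qquad\mathcal F[u]=\sum_J\big(h_J-\mu|J|\,\|\Psi_J\|^2\big).$$

By (8), any layer of fixed thickness around $\partial Q$ contributes $O(r^{d-1})$ to these quantities.

First take $u=\min(1,\mathrm{dist}(x,Q^c))$. The functions $\Psi_J$ are trial functions for the vessel $Q$, so

$$G(Q)\le\mathcal F[u]=\mathcal F_Q+O(r^{d-1}).\tag{20}$$

Next take $u'=\min\big(1,(\mathrm{dist}(x,Q)-1)_+\big)$. The retained atoms are now out of range of $Q$. We may therefore multiply each $\Psi_J$ by a minimizer for $G(Q)$, with no interaction between the two factors. This gives

$$G(\Omega)\le\mathcal F[u']+G(Q)=G(\Omega)-\mathcal F_Q+G(Q)+O(r^{d-1}).$$

Thus $|\mathcal F_Q-G(Q)|\le Cr^{d-1}$ in every vessel.

For $\Omega=\mathbb T$, translation invariance gives $\mathcal F_Q=r^dG(\mathbb T)/V+O(r^{d-1})$. Hence $G(\mathbb T)/V$ is within $C/r$ of $G(Q)/r^d$ for all large tori. It therefore has a limit $g$ as the sides grow, and in every vessel

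$$|G(Q)-gr^d|+|\mathcal F_Q-gr^d|\le Cr^{d-1}.\tag{21}$$

We pass to correlations by the usual convexity argument [16]. Let $\kappa\in\mathbb R$, and let $\phi$ be bounded, even and zero for $|x|\ge1$. Put

$$O_Q=\Big\langle\kappa\,\mathcal N_Q+\sum_{i<j:\ x_i,x_j\in Q}\phi(x_i-x_j)\Big\rangle .$$

Let $g(s)$ be the limit $g$ for the parameters $(\mu-s\kappa,\,U+s\phi)$. For $|s|\le s_0$ small, (2) holds with $A/2$ in place of $A$. So (21) is uniform in $s$. The function $g(s)$ is concave, being a limit of infima of affine functions.

Use the functions $\Psi_J$ of (20) as trial functions for the perturbed parameters. Then

$$\mathcal F_Q+sO_Q\ge g(s)r^d-Cr^{d-1}.$$

Combining this with (21), for both signs of $s$, gives the following.

**Theorem 3.** *For every superstable $U$ as above, every $\mu$, every vessel and every cube $Q$ as above, (21) holds. For $0<s\le s_0$,*

$$\frac{g(s)-g(0)}s-\frac C{sr}\le\frac{O_Q}{r^d}\le\frac{g(0)-g(-s)}s+\frac C{sr}.\tag{22}$$

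*The constants depend only on $d,U,\mu,\kappa,\phi$. If $g'(0)$ exists, then $O_Q/r^d\to g'(0)$ as $r\to\infty$, uniformly in the vessel and in the position of $Q$. The cyclic system is included.*

Along any line in the space of pairs $(\mu,U)$, the derivative exists except at countably many points. At almost every point of the line $g$ also has a second-order expansion. There the choice $s\sim r^{-1/2}$ gives the rate $O(r^{-1/2})$.

All directions can be treated at once. Among even continuous potentials vanishing for $|x|\ge1$, with the supremum norm, the superstable ones form an open convex set. On it $g$ is concave and locally bounded, hence continuous. Mazur's theorem [17] states that a continuous concave function on an open convex subset of a separable Banach space is Gateaux differentiable on a dense $G_\delta$ set. We call the pairs $(\mu,U)$ in this set *generic*. For them the bulk density, and the pair correlation tested with any continuous $\phi$ as above, are the same in all vessels.

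Now consider one phonon. The leading term of the state used in [2] is Feynman's function $\sum_je^{ikx_j}\Psi$ [18]. We use its local version

$$\Psi_y=\sum_jF(x_j-y)\,\Psi,$$

where $F$ is real, smooth, nonzero and supported in $|x|\le1/2$. For example, $F$ may be a packet of $\cos kx$. The packet can be made wide, because the unit of length may be any upper bound for the range of $U$; genericity then refers to potentials of that range. Define

$$m_0=r^{-d}\int_Q\|\Psi_y\|^2dy,\qquad m_1=r^{-d}\int_Q\langle\Psi_y,(H_N-E_N)\Psi_y\rangle\,dy .$$

The ratio $m_1/m_0$ is the mean excitation energy. In a cyclic system it is Feynman's $k^2/S(k)$, with $S(k)$ the structure factor, averaged over the packet.

The Schrödinger equation gives

$$\langle\Psi_y,(H_N-E_N)\Psi_y\rangle=\int|\nabla F(x-y)|^2\rho(x)\,dx .$$

Put $\phi_F(x)=\int F(y)F(y+x)\,dy$. Using (8) in the boundary layer, we find

$$m_1=\|\nabla F\|_2^2\,\frac{\langle\mathcal N_Q\rangle}{r^d}+O(1/r),\qquad m_0=\frac{O_Q}{r^d}+O(1/r),\tag{23}$$

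where $O_Q$ has $\kappa=\phi_F(0)$ and $\phi=2\phi_F$.

Theorem 3 applies to both moments. *For generic $(\mu,U)$ with nonzero bulk density, the Feynman energy has the same bulk limit in every vessel as in the cyclic system, at any coupling.*

## IV. Origin of the factor $2^{-f}$, limitations and possible tests

By (19), the energies per atom of the box and of the cyclic system differ by at most $C\sum_{i\le f}L_i^{-1}$. This excludes the difference of order $n\nu_0$ found in [2]. Formula (23) excludes the corresponding change of the one-phonon energy for generic potentials.

The origin of the factor can be traced. The Fourier series used in [2] is correct inside the box, but it is the series of a torus with $f$ sides doubled. Once the factors enforcing the zero BCs are omitted, the equations are those of $N$ atoms on this larger torus, at density $n/2^f$. To confine the atoms to one of its $2^f$ cells one needs a wall of capacity at least $(2^f-1)V$. By (18), that costs an energy of order $N$. The omitted factors therefore carry a bulk energy, while the images carry at most a surface energy.

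The size of the effect is set by capacity, and topology does not determine it. Standard values of the capacity [19] give the following examples, provided $\mathrm{Cap}\le V/2$.

- A plane partition of area $S$ has $\mathrm{Cap}=2S\tanh(L_1/2)$, so it costs an energy of exact order $nS$. The interaction is essential here: an ideal gas pays only $\pi^2N/L_1^2$.
- In $d=3$, a smooth closed curve has zero capacity. Removing it changes the topology and leaves the energy unchanged.
- In $d=3$, $M$ balls of radius $a\le1$, with centers at least $4$ apart, cost an energy of order $nMa$. With $M\propto V$, the energy per atom changes by order $a$, although the excluded volume fraction is of order $a^3$.
- An Ahlfors regular wall of dimension $\gamma\in(d-2,d)$, dilated by a large factor $L$, costs an energy of order $nL^\gamma$.

The third example is a true bulk effect of boundaries. Its linear dependence on $a$ could be tested with a gas in an array of small repulsive scatterers.

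Our results have the following limits.

- They concern zero temperature and bounded potentials of finite range. Hard cores are not covered.
- The constant $c$ in (18) is not explicit, and we do not prove that the energy cost divided by $n\,\mathrm{Cap}$ converges.
- Section III is grand canonical, and it controls the mean energy of the phonon state but not the line shape.
- At a kink of $g$, (22) only confines a bulk average between the two one-sided derivatives. Walls may then select one of several coexisting phases.

## V. Conclusion

For a repulsive Bose gas at any density and coupling, the energy cost of an arbitrary wall is comparable to the density times the capacity of the wall. Boundaries change the bulk energy exactly when their capacity is a nonvanishing fraction of the volume. The walls of an ordinary box do not meet this condition. They change the energy by at most a surface term, and the density returns to order $n$ within a distance independent of the size of the box. For generic potentials, the bulk pair correlations and the Feynman phonon energy agree with those of the cyclic system.
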